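\documentclass[12pt]{amsart}

\usepackage{amssymb}

\def\Hxx{\frac{\partial^2 }{\partial x^2}}
\def\bS{\mathbb S}
\def\RR{\mathbb R}
\def\cW{\mathcal W}
\def\cU{\mathcal U}
\def\cM{\mathcal M}
\def\cJ{\mathcal J}
\def\cE{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A Short Proof for Partial Convexity]{A Short Proof of the Structure
Theorem for Partially Convex Non-Commutative Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(a,x)$ be a symmetric polynomial in two tuples of non-commuting
variables. Hay, Helton, Lim and McCullough proved that if $p$ is matrix
convex in $x$, then
$$
  p=L+\Lambda^T\Lambda,
$$
with $L$ affine in $x$ and $\Lambda$ a vector linear in $x$. They also gave a
weighted form of this representation for convexity on an open domain. We give
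a short, self-contained proof of both statements. One evaluation of the
Hessian shows that its whole middle matrix is positive semi-definite, and the
degree bound is then read off from a $2\times2$ submatrix. The argument also
removes an openness hypothesis from their theorem on positive Hessians.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Let $a=(a_1,\dots,a_{g_a})$ and $x=(x_1,\dots,x_{g_x})$ be tuples of symmetric
non-commuting variables. Consider a symmetric polynomial of the form
$$
  p(a,x)=L(a,x)+V(a,x)^TZ(a)V(a,x),
$$
in which $L$ is affine in $x$ and the vector $V$ is linear in $x$. For tuples
$A,X,Y$ of symmetric matrices and $0\le r\le1$, expanding gives
\begin{multline}
\label{eq:converse}
  rp(A,X)+(1-r)p(A,Y)-p(A,rX+(1-r)Y)\\
  =r(1-r)\,V(A,X-Y)^TZ(A)V(A,X-Y).
\end{multline}
So $p(A,\cdot)$ is convex whenever $Z(A)$ is positive semi-definite. The main
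theorem of Hay, Helton, Lim and McCullough \cite{HHLM} says that convexity in
$x$ arises in no other way. The purpose of this note is to prove that theorem
with a page of linear algebra.

We first fix the terminology, then state the results and compare the proof
with the earlier ones.

\subsection{Polynomials and their evaluations}
A polynomial is a finite sum $p=\sum p_ww$, with real coefficients, of words
$w$ in the letters $a_j$ and $x_j$. A {\it word of $p$} is a word $w$ with
$p_w\ne0$. The degrees $d_a$ and $d_x$ of $p$ are the largest numbers of
$a$-letters and of $x$-letters in a word of $p$. We call $p$ {\it affine in
$x$} if $d_x\le1$, and {\it linear in $x$} if each of its words has exactly
one $x$-letter. Writing words backwards defines a linear involution ${}^T$,
and $p$ is {\it symmetric} if $p^T=p$.

Write $\bS_n^g$ for the $g$-tuples of real symmetric $n\times n$ matrices and
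put $\bS^g=(\bS_n^g)_n$. A polynomial is evaluated at
$(A,X)\in\bS_n^{g_a}\times\bS_n^{g_x}$ by substitution, and a matrix of
polynomials is evaluated entry by entry. The notation $T\succeq0$ means that
$T$ is positive semi-definite.

\subsection{Domains and Partial Convexity}
A {\it domain} is a sequence $\cW=(\cW_n)_n$ of sets $\cW_n\subset\bS_n^g$, not
all empty, which is closed under direct sums. It is {\it open} if every
$\cW_n$ is open. Products are taken for each $n$ separately. For a domain
$\cW\subset\bS^{g_a}\times\bS^{g_x}$, let $\pi_a(\cW)$ be the set of $A$ such
that $(A,X)\in\cW$ for some $X$. A symmetric polynomial $p$ is {\it convex in
$x$ on $\cW$} if the left side of \eqref{eq:converse} is positive
semi-definite for $0\le r\le1$ whenever the segment from $(A,X)$ to $(A,Y)$
lies in $\cW$.

\subsection{The Convexity Theorems}
The next two statements are Theorems 1.4 and 1.5 of \cite{HHLM}.

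\begin{theorem}
\label{thm:local}
Let $\cW\subset\bS^{g_a}\times\bS^{g_x}$ be an open domain. Every symmetric
polynomial $p$ which is convex in $x$ on $\cW$ can be written as
$$
  p(a,x)=L(a,x)+V(a,x)^TZ(a)V(a,x),
$$
where
\begin{itemize}
\item[(i)] $L$ is symmetric and affine in $x$;
\item[(ii)] $V$ is a column of polynomials linear in $x$; and
\item[(iii)] $Z$ is a symmetric matrix polynomial in $a$ alone, and
  $Z(A)\succeq0$ for all $A\in\pi_a(\cW)$.
\end{itemize}
In particular $d_x\le2$, and $p$ is convex in $x$ on
$\pi_a(\cW)\times\bS^{g_x}$.
\end{theorem}

\begin{theorem}
\label{thm:global}
Let $\cU\subset\bS^{g_x}$ be an open domain. Every symmetric polynomial $p$
which is convex in $x$ on $\bS^{g_a}\times\cU$ can be written as
$$
  p(a,x)=L(a,x)+\Lambda(a,x)^T\Lambda(a,x),
$$
with $L$ affine in $x$ and $\Lambda$ a column of polynomials linear in $x$.
In particular $d_x\le2$, and $p$ is convex in $x$ everywhere.
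\end{theorem}

Both are proved in Section \ref{sec:structure}.

\subsection{Positive Hessians}
The {\it partial Hessian} $\Hxx p(a,x)[h]$ is twice the coefficient of
$\tau^2$ in $p(a,x+\tau h)$. We say it is {\it positive on $\cW$} if
$\Hxx p(A,X)[H]\succeq0$ for all $n$, all $(A,X)\in\cW_n$ and all
$H\in\bS_n^{g_x}$. This holds if $\cW$ is open and $p$ is convex in $x$ on
$\cW$, because
\begin{equation}
\label{eq:limit}
  \Hxx p(A,X)[H]=\lim_{\tau\to0}
  \frac{p(A,X+\tau H)+p(A,X-\tau H)-2p(A,X)}{\tau^2}.
\end{equation}
Theorem 1.10 of \cite{HHLM} is a dichotomy for positive Hessians on domains
which are open in the $a$ variables. It is true without any openness.

\begin{theorem}
\label{thm:hessian}
Let $p$ be symmetric with $d_x\ge2$. If its partial Hessian is positive on a
domain $\cW$, then {\bf either}
\begin{itemize}
\item[(A)] some nonzero polynomial, of degree at most $d_a$ in $a$ and at most
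  $d_x-2$ in $x$, vanishes on $\cW$; {\bf or}
\item[(B)] the conclusions of Theorem \ref{thm:local} hold, and so do those of
  Theorem \ref{thm:global} if $\cW=\bS^{g_a}\times\cU$ for a domain $\cU$.
\end{itemize}
\end{theorem}

The proof is at the end of Section \ref{sec:structure}.

\subsection{Earlier Proofs and Plan of the Paper}
When there are no $a$ variables, the degree bound is due to Helton and
McCullough \cite{HM04}. The proof of Theorem \ref{thm:local} in \cite{HHLM}
writes the Hessian in terms of a border vector and a middle matrix, as in
\cite{CHSY}. A dimension count shows that the values of the border vector fill
a subspace of bounded codimension, and this bounds the number of negative
eigenvalues of the middle matrix. After tensoring with a large identity matrix,
one eigenvalue count gives $d_x\le2$ and a second gives $Z(A)\succeq0$.

Three later arguments should be compared with ours. Helton, Pascoe, Tully-Doyle
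and Vinnikov \cite{HPTV} deduce the degree bound, for entire functions convex
near $x=0$, from L\"owner's theorem. Jury, Klep, Mancuso, McCullough and Pascoe
\cite[Corollary 1.3]{JKMMP} obtain a complex version of Theorem
\ref{thm:local}, with further conditions on the domain, from minimal
realizations of rational functions and a spanning variant of the lemma of
\cite{CHSY}. The closest work is that of Balasubramanian, Hotwani and
McCullough \cite[Section 2]{BHM}, on matrix polynomials that are globally
convex in $x$. They quote the degree bound from \cite{JKMMP}. Then, drawing on
Pascoe and Tully-Doyle \cite{PTD}, they prove that the middle matrix of the
remaining quadratic is positive by perturbing a direct sum off the diagonal.

The off-diagonal perturbation used below is that device. Our contribution is
to apply it to the Hessian {\it before} anything is known about the degree,
at a point of the given domain where the words are linearly independent. The
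same point detects the nonzero entries of the middle matrix, so the degree
bound becomes an immediate consequence of positivity instead of a prerequisite
for it. No codimension estimate, eigenvalue count, realization or integral
representation is needed.

Section \ref{sec:middle} defines the middle matrix and finds the point. Section
\ref{sec:structure} proves the three theorems. To pass from $Z\succeq0$ to a
sum of squares, both \cite{HHLM} and \cite{BHM} cite McCullough's
factorization theorem \cite{M}. We prove the case we need in Appendix
\ref{app:sos}, so no result from the references is assumed.

\section{The Middle Matrix and Separating Points}
\label{sec:middle}
Fix a symmetric polynomial $p$ with $d_x\ge2$. Let $\cM$ be the finite set of
words with at most $d_a$ $a$-letters and at most $d_x-2$ $x$-letters, the
empty word $\emptyset$ included, and let
$$
  \cJ=\{x_jv:\ 1\le j\le g_x,\ v\in\cM\}.
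$$
The {\it middle matrix} $Z=Z(a,x)$ is indexed by $\cJ$ and has entries
$$
  Z_{s,t}=\sum_{w\in\cM}p_{s^Twt}\,w .
$$
Since $p$ is symmetric, $Z_{t,s}=Z_{s,t}^T$. Choosing two $x$-letters in a word
of $p$ is the same as factoring it as $u^Tx_i\,w\,x_jv$, and then
$u,w,v\in\cM$. Therefore
\begin{equation}
\label{eq:middle}
  \frac12\Hxx p(a,x)[h]=\sum_{i,j}\ \sum_{u,v\in\cM}
  (h_iu)^T\,Z_{x_iu,\,x_jv}\,(h_jv).
\end{equation}

\begin{example}\rm
For $p=x^2ax+xax^2$, which is Example 2.3 of \cite{HHLM}, the rows and columns
of $Z$ indexed by $x$ and $x^2$ form the matrix
$$
  \begin{pmatrix} xa+ax&a\\ a&0\end{pmatrix}.
$$
It is never positive semi-definite at a point with $A\ne0$. We shall see that
a submatrix of this shape is present whenever $d_x\ge3$.
\end{example}

\subsection{Separating points}
Call $(B,Y)\in\bS_k^{g_a}\times\bS_k^{g_x}$ a {\it separating point} if, for
some $\xi\in\RR^k$, the vectors $v(B,Y)\xi$, $v\in\cM$, are linearly
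independent. The next lemma uses the standard truncated Fock space
construction; compare \cite[Lemma 2.3]{BHM}.

\begin{lemma}
\label{lem:point}
Every open domain $\cW\subset\bS^{g_a}\times\bS^{g_x}$ contains a separating
point.
\end{lemma}

\begin{proof}
Let $d=d_a+d_x$. By taking direct sums, choose $k$ so that $\cW_k$ is nonempty
and the words $w$ of length at most $d$ can be assigned distinct standard basis
vectors $e_w$ of $\RR^k$. For each letter $y$, let $T_y$ send $e_w$ to $e_{yw}$
when $w$ has length less than $d$, and send all other basis vectors to $0$. Let
$S$ be the tuple of symmetric matrices $T_y+T_y^T$. Each $T_y^T$ either deletes
a leading $y$ or gives $0$. So, by induction on the length of $w$,
$$
  w(S)e_\emptyset\in e_w+\operatorname{span}\{e_u:\ u\text{ is shorter than }w\}.
$$
Thus the Gram determinant of the vectors $v(B,Y)e_\emptyset$, $v\in\cM$, is
nonzero at $(B,Y)=S$. It is a polynomial in the entries of $(B,Y)$, so it
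cannot vanish on all of the nonempty open set $\cW_k$.
\end{proof}

\section{The Form of a Partially Convex Polynomial}
\label{sec:structure}
The following proposition is the heart of the proof.

\begin{proposition}
\label{prop:main}
Let $p$ be symmetric with $d_x\ge2$. If its partial Hessian is positive on a
domain $\cW$ which contains a separating point, then
\begin{itemize}
\item[(a)] $Z(A,X)\succeq0$ for every $(A,X)\in\cW$;
\item[(b)] $d_x=2$; and
\item[(c)] the conclusions of Theorem \ref{thm:local} hold, with $Z$ the
  middle matrix and $V$ the column $(t)_{t\in\cJ}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(B,Y)\in\cW_k$ be the separating point and $\xi$ its vector.

(a) Take $(A,X)\in\cW_n$ and any $\eta=(\eta_t)_{t\in\cJ}$ with
$\eta_t\in\RR^n$. A linear map can be prescribed freely on independent vectors,
so there are $n\times k$ matrices $K_j$ with
$$
  K_j\,v(B,Y)\xi=\eta_{x_jv}\qquad(v\in\cM).
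$$
Put
$$
  P=(B\oplus A,\,Y\oplus X)\in\cW,\qquad
  H_j=\begin{pmatrix}0&K_j^T\\K_j&0\end{pmatrix},\qquad
  \zeta=\xi\oplus0 .
$$
Then $H_jv(P)\zeta=0\oplus\eta_{x_jv}$ and
$Z_{s,t}(P)=Z_{s,t}(B,Y)\oplus Z_{s,t}(A,X)$. By \eqref{eq:middle},
$$
  0\le\frac12\Big\langle\Hxx p(P)[H]\zeta,\zeta\Big\rangle
  =\sum_{s,t\in\cJ}\langle Z_{s,t}(A,X)\eta_t,\eta_s\rangle
  =\langle Z(A,X)\eta,\eta\rangle .
$$

(b) Take a word of $p$ with $d_x$ $x$-letters, and factor it at its first two
$x$-letters as $s^Twt$, with $s,t\in\cJ$. Thus $t$ has $d_x-1$ $x$-letters. The
entry $Z_{s,t}$ is a nonzero combination of words from $\cM$, so
$Z_{s,t}(B,Y)\xi\ne0$. By (a), $Z(B,Y)\succeq0$, and in a positive
semi-definite matrix a zero diagonal block forces its whole block column to be
zero. Hence $Z_{t,t}\ne0$, which means that $p$ has a word of the form
$t^Tw't$. Counting its $x$-letters gives $2(d_x-1)\le d_x$. So $d_x=2$.

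(c) By (b), the words in $\cM$ have no $x$-letters. Hence $Z=Z(a)$ and $V$ is
linear in $x$. Each word of $p$ with two $x$-letters factors in exactly one way
as $s^Twt$ with $s,t\in\cJ$, so $V^TZV$ is the part of $p$ of degree two in
$x$. Thus $L=p-V^TZV$ is symmetric and affine in $x$. Finally, $Z(A)\succeq0$
on $\pi_a(\cW)$ by (a), and \eqref{eq:converse} gives convexity on
$\pi_a(\cW)\times\bS^{g_x}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:local} and \ref{thm:global}]
If $d_x\le1$, take $L=p$ and let the other term be zero. If $d_x\ge2$, then
\eqref{eq:limit} and Lemma \ref{lem:point} supply the hypotheses of Proposition
\ref{prop:main}, and Theorem \ref{thm:local} follows. When
$\cW=\bS^{g_a}\times\cU$, Lemma \ref{lem:sos} below rewrites $V^TZV$ as
$\Lambda^T\Lambda$. Convexity everywhere then follows from
\eqref{eq:converse}, with $\Lambda$ for $V$ and the identity for $Z$.
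\end{proof}

For a domain that is not open, a familiar direct sum argument takes the place
of Lemma \ref{lem:point}; compare \cite[Lemma 4.1]{DHM}.

\begin{proof}[Proof of Theorem \ref{thm:hessian}]
For $P\in\cW_k$ and $\xi\in\RR^k$ let
$$
  N(P,\xi)=\{q\in\operatorname{span}\cM:\ q(P)\xi=0\}.
$$
Choose $k$, $P$ and $\xi$ so that $N=N(P,\xi)$ has the least possible
dimension. For any other pair $(P',\xi')$ we have
$N(P\oplus P',\xi\oplus\xi')=N\cap N(P',\xi')$, so $N\subset N(P',\xi')$ by
minimality. Thus every element of $N$ vanishes on $\cW$. If $N\ne\{0\}$, then
(A) holds. Otherwise $P$ is a separating point, and Proposition
\ref{prop:main} and Lemma \ref{lem:sos} give (B).
\end{proof}

\appendix
\section{Sums of Squares}
\label{app:sos}
The lemma below is a case of the sum of squares theorems of McCullough
\cite{M} and Helton \cite{H}. Its proof is the separation argument of
McCullough and Putinar \cite{MP}, carried out on polynomials linear in $x$. It
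plays no part in Theorem \ref{thm:local}.

\begin{lemma}
\label{lem:sos}
Let $p$ be symmetric with $d_x=2$, let $Z$ be its middle matrix, and let
$p_2=V^TZV$ be its part of degree two in $x$. If $Z\succeq0$ on
$\pi_a(\bS^{g_a}\times\cU)$ for some domain $\cU$, then
$p_2=\Lambda^T\Lambda$ for a column $\Lambda$ of polynomials linear in $x$.
\end{lemma}

\begin{proof}
First, $Z(A)\succeq0$ for every $n$ and $A\in\bS_n^{g_a}$. Indeed, if $\cU_k$
is nonempty then so is $\cU_{nk}$. Hence $Z$ is positive semi-definite at the
direct sum of $k$ copies of $A$, and therefore at $A$.

Let $\cE$ be the span of the words with exactly one $x$-letter and at most
$d_a$ $a$-letters, with any norm. In the finite-dimensional space of
polynomials of total degree at most $2d_a+3$, let $C$ be the convex hull of
$\{f^Tf:\ f\in\cE,\ \|f\|=1\}$. It is compact. Also $0\notin C$: if all $c_i>0$
and $w$ is a longest word among those of the $f_i$, then the coefficient of
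$w^Tw$ in $\sum c_if_i^Tf_i$ is $\sum c_i(f_i)_w^2>0$.

Suppose the conclusion fails. Then the closed ray $\{rp_2:r\ge0\}$ misses $C$,
so there is a linear functional $\lambda$ with $\lambda>0$ on $C$ and
$\lambda(p_2)\le0$. Since $C$ is compact and $p_2\ne0$, a small perturbation
makes $\lambda(p_2)<0$ and keeps $\lambda>0$ on $C$. Replacing $\lambda(f)$ by
$\frac12\lambda(f+f^T)$, we may also assume $\lambda(f^T)=\lambda(f)$. The
formulas
$$
  \langle f_1,f_2\rangle=\lambda(f_2^Tf_1),\qquad
  \langle A_jf_1,f_2\rangle=\lambda(f_2^Ta_jf_1)
$$
now define an inner product on $\cE$ and symmetric operators $A_j$ on $\cE$,
which we regard as matrices in an orthonormal basis. Note that $A_jf=a_jf$
whenever $f$ and $a_jf$ both lie in $\cE$. If $s^Twt$ is a word of $p$ with
$s,t\in\cJ$, then $wt\in\cE$, and applying the letters of $w$ one at a time
gives $w(A)t=wt$. For the vector $\eta=(t)_{t\in\cJ}\in\cE^{\cJ}$ we obtain
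$$
  0\le\langle Z(A)\eta,\eta\rangle
  =\sum_{s,w,t}p_{s^Twt}\,\lambda(s^Twt)=\lambda(p_2)<0,
$$
a contradiction.
\end{proof}

\end{document}
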